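\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\tr}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\wt}{\Longrightarrow}
\newcommand{\nm}{\mathtt{norm}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Sig}{\mathit{Sig}}
\newcommand{\lp}{\mathit{loop}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\pl}{\operatorname{polylog}}

\title{Branching Bisimilarity on Totally Normed BPA\\ in Expected Near-Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The best known algorithm for branching bisimilarity on totally normed BPA takes
$O(N^4\pl N)$ time, and so does the best known algorithm for strong bisimilarity on normed BPA.
We solve both problems by a randomized algorithm that never errs and takes expected time
$O(N^2\pl N)$. Its deterministic version takes $O(N^3\pl N)$ time. Arithmetic on numbers of the
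size of the norms is counted at unit cost. The algorithm represents approximations of
bisimilarity by morphisms into groups, and its refinement step is sound even when the group is
too small to separate the processes at hand.

We also prove that weak bisimilarity on totally normed BPA is EXPTIME-hard, where NP-hardness was
known. The two equivalences therefore differ in complexity unconditionally.
\end{abstract}

\section{Introduction}

The processes of basic process algebra (BPA) are the words of nonterminals of a context-free
grammar in Greibach normal form, rewritten at the left end. Baeten, Bergstra and Klop~\cite{BBK}
showed that strong bisimilarity is decidable for normed BPA, and Hirshfeld, Jerrum and
Moller~\cite{HJM} gave the first polynomial algorithm. Its running time $O(N^{13})$ was reduced to
$O(N^8\pl N)$ by Lasota and Rytter~\cite{LR}, to $O(N^5)$ by Czerwi\'nski and Lasota~\cite{CL}, and
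to $O(N^4\pl N)$ by Czerwi\'nski~\cite{Cz}.

Silent actions make the problem much harder. Fu~\cite{Fu} proved branching bisimilarity decidable
on normed BPA. It is now known to be EXPTIME-complete, by the upper bound of He and
Huang~\cite{HH} and the lower bound of Huang and Yin~\cite{HY}. Weak bisimilarity on normed BPA is
EXPTIME-hard~\cite{Mayr}.

In a \emph{totally normed} system no process terminates by a silent step. On this class both
branching bisimilarity~\cite{Hu} and weak bisimilarity~\cite{Hi} are decidable, and the latter is
NP-hard~\cite{St}. He~\cite{He} showed that branching bisimilarity can be decided here in
$O(N^4\pl N)$ time. This separates the two equivalences unless $\mathrm{P}=\mathrm{NP}$. He also
conjectured that weak bisimilarity on this class is PSPACE-complete. We know of no later
improvement of either bound, and we improve both.

Let $N$ be the size of the input, $n$ the number of constants, and $V$ the largest norm of a
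constant (or $2$, if that is larger). The notation $\tO$ hides factors polylogarithmic in $N$.

\begin{theorem}\label{thm:main}
Branching bisimilarity on totally normed BPA is decidable
\begin{enumerate}
\item[(a)] by a randomized algorithm that always answers correctly, in expected time
$\tO(nN)\subseteq\tO(N^2)$;
\item[(b)] deterministically, in time $\tO(nN\log V)\subseteq\tO(N^3)$.
\end{enumerate}
In particular, these bounds hold for strong bisimilarity on normed BPA.
\end{theorem}

\begin{theorem}\label{thm:weak}
Weak bisimilarity on totally normed BPA is EXPTIME-hard, even if every constant has norm~$1$.
\end{theorem}

By the time hierarchy theorem, weak bisimilarity on this class is not in P. The conjecture
of~\cite{He} is false unless $\mathrm{PSPACE}=\mathrm{EXPTIME}$.

Testing equality of two words given by straight-line programs is a special case of the problem in
Theorem~\ref{thm:main}. Bound~(a) matches, up to logarithmic factors, the best worst-case bound we
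know for solving this special case without error (Section~\ref{sec:remark}).

We keep the outer structure of the algorithms in~\cite{CL,He}. A round of refinement treats the
constants in order of norm. It compares decreasing transitions by the relation under construction,
and the other transitions by the previous relation. Three things change.
\begin{itemize}
\item An approximation is a morphism $v$ from processes to a group. The quotient
$v(\alpha')v(\alpha)^{-1}$ of a transition does not depend on the suffix that the transition leaves
untouched. The search for a decomposition of a constant then becomes one dictionary lookup, and a
round needs only $\tO(N)$ operations.
\item The round makes sense in any group. Under one checkable condition it never separates
bisimilar processes, whatever accidental equalities hold in that group.
\item We can therefore run almost all rounds on $2\times2$ matrices modulo a random prime. Rounds on
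compressed strings continue from the result, and two of them usually suffice.
\end{itemize}

Several ingredients are borrowed. Our test for state-preserving silent steps adapts the inductive
signatures of Blom and van de Pol~\cite{BP} for finite systems; a related test appears
in~\cite{He}. Removing the common suffix of all successors is analogous to normalizing a
sequential transducer~\cite{Ch}. Matrix fingerprints go back to Lipton and Zalcstein~\cite{LZ} and
Karp and Rabin~\cite{KR}.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:rep} introduces the representation.
Section~\ref{sec:alg} describes the algorithm and analyses its running time, using two
propositions that are proved in Sections~\ref{sec:ref} and~\ref{sec:correct}.
Section~\ref{sec:weak} proves Theorem~\ref{thm:weak}. Section~\ref{sec:remark} says what remains open.

\section{Preliminaries}\label{sec:prelim}

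\subsubsection{Basic Process Algebra.}
A BPA system consists of constants $\C=\{X_1,\dots,X_n\}$, a finite set of actions, and finitely
many rules $X\tr{\ell}\alpha$ with $\alpha\in\C^*$. The processes are the words in $\C^*$, and
$\epsilon$ is the empty word. A rule $X\tr{\ell}\alpha$ gives the transitions
$X\gamma\tr{\ell}\alpha\gamma$ for all $\gamma$. The action $\tau$ is \emph{silent} and the others
are \emph{visible}. We write $\wt$ for the reflexive transitive closure of $\tr{\tau}$. The system
is \emph{totally normed} if every constant can reach $\epsilon$ and no rule has the form
$X\tr{\tau}\epsilon$. All systems below are totally normed.

\subsubsection{Bisimulations and Bisimilarities.}
A symmetric relation $R$ is a \emph{branching bisimulation} if, whenever $\alpha R\beta$ and
$\alpha\tr{\ell}\alpha'$, one of the following holds:
\begin{itemize}
\item $\ell=\tau$ and $\alpha'R\beta$;
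\item $\beta\wt\beta''\tr{\ell}\beta'$ with $\alpha R\beta''$ and $\alpha'R\beta'$.
\end{itemize}
It is a \emph{weak bisimulation} if, in the same situation, $\alpha'R\beta'$ for some $\beta'$ with
$\beta\wt\tr{\ell}\wt\beta'$ (with $\beta\wt\beta'$ if $\ell=\tau$). The largest such relations are
the equivalences $\simeq$ and $\approx$, respectively. We need one standard fact.

\begin{lemma}[\cite{GW}]\label{lem:stutter}
If $\alpha\wt\alpha'\wt\alpha''\simeq\alpha$, then $\alpha'\simeq\alpha$.
\end{lemma}

\subsubsection{Norm.}
The number $\nm(\alpha)$ is the least number of visible actions on a path from $\alpha$ to
$\epsilon$. The norm is additive, only $\epsilon$ has norm $0$, and both $\simeq$ and $\approx$
preserve it. A transition is \emph{decreasing} if it is visible and lowers the norm by one, or is
silent and keeps the norm. Every nonempty process has a decreasing transition.

\subsubsection{Standard Input.}
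As in~\cite{He}, we may assume that every decreasing rule $X_i\tr{\ell}\alpha$ has
$\alpha\in\{X_1,\dots,X_{i-1}\}^*$. To arrange this, compute the norms by Knuth's
algorithm~\cite{Kn}. Contract the strongly connected components of the graph of decreasing rules
$X\tr{\tau}Y$, and delete the resulting silent loops; this preserves $\simeq$. Then sort the
constants by norm, breaking ties topologically. All this takes $O(N\log N)$ time.

Fix a decreasing rule $X_i\tr{\ell_i}\alpha_i$ for each $i$, called its \emph{distinguished rule}.
Then $V\le\prod_i(2+|\alpha_i|)$, so
\begin{equation}\label{eq:logV}
\log V=O(\min\{N,\ n\log N\}).
\end{equation}
The \emph{depth} of $\alpha$ is the length of its longest path of decreasing transitions. A silent
decreasing step lowers the index of the first constant. Hence the depth of $\alpha$ is at most
$n\cdot\nm(\alpha)$.

\subsubsection{Other Conventions.}
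The input is a system and two processes. Its size $N$ is the total number of symbols in the rules
and the two processes. We use a word RAM with multiplication, division and words of
$\Theta(\log(NV))$ bits. The string data structures behind the earlier bounds also count arithmetic
on lengths at unit cost; see~\cite{GKKLS}.

\section{Finite Representations}\label{sec:rep}

A \emph{valuation} is a monoid morphism $v$ from $\C^*$ to a group, so it is given by $n$ group
elements. Its \emph{kernel} is the relation $\{(\alpha,\beta):v(\alpha)=v(\beta)\}$. It is
\emph{sound} if its kernel contains $\simeq$. The trivial valuation is sound.

The \emph{label} of a transition $\alpha\tr{\ell}\alpha'$ under $v$ is the pair
\[
\bigl(\ell,\ v(\alpha')\,v(\alpha)^{-1}\bigr).
\]
All transitions given by one rule have the same label. The \emph{pattern} of $v$ records which rules
have equal labels and which have the label $(\tau,1)$.

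We will work with finite sets of \emph{entries} $(t;x)$. Here $t$ is a \emph{tag}, and $x$ is either a
group element, called the \emph{value}, or a blank. Each of our sets has at least one value. The
\emph{translate} $Eg$ of a set $E$ is obtained by multiplying all its values by $g$ on the right.

Let $F$ be the free group on $a_1,\dots,a_n$. An element is \emph{positive} if it is a possibly empty
word in these letters without inverses. To \emph{strip} a set with positive values is to delete the
longest common suffix of all its values.

\begin{lemma}\label{lem:strip}
Two sets with positive values are translates of each other if and only if they are equal after
stripping.
\end{lemma}
\begin{proof}
A set is a translate of its stripped form. So it suffices to show that $Eg=E'$ implies $g=1$ when
$E$ and $E'$ are stripped. We have $g=x^{-1}x'$ for some positive $x,x'$. Its reduced form is thus
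$y^{-1}z$, where $y,z$ are positive and do not begin with the same letter. For each value $x$ of
$E$, the element $xy^{-1}z$ is positive. This forces $x=x_0y$ with $x_0$ positive, and the
corresponding value of $E'$ is $x_0z$. Hence $y$ is a common suffix in $E$ and $z$ is a common
suffix in $E'$, so both are empty. \qed
\end{proof}

\section{Description of the Algorithm}\label{sec:alg}

\subsection{One Round of Refinement}\label{sec:round}

A round takes a valuation $v$ and a group $H$ with designated elements $a_1,\dots,a_n$. It produces
a valuation $w$ into $H$ and a \emph{colour} $c(X_i)\in\{1,\dots,i\}$ for every constant. For each
colour $j$ in use it also produces a set $S_j$ of entries. We put $c(X\gamma)=c(X)$ and
$c(\epsilon)=0$.

The entry of a transition $\alpha\tr{\ell}\alpha'$ with label $\lambda$ under $v$ is
\[
\begin{array}{ll}
(\lambda;\ \text{blank}) & \text{if the transition is not decreasing,}\\[2pt]
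(\lambda;\ w(\alpha')) & \text{if it is decreasing and visible,}\\[2pt]
(\lambda,\,c(\alpha');\ w(\alpha'))\quad & \text{if it is decreasing and silent.}
\end{array}
\]
Entries of the third kind are called \emph{coloured}. Let $E(\alpha)$ be the set of entries of the
transitions of $\alpha$. A silent rule never leads to $\epsilon$, so appending a suffix changes no tag:
\begin{equation}\label{eq:translate}
E(X\gamma)=E(X)\,w(\gamma).
\end{equation}
A coloured entry $e=((\tau,1),j;g)$ \emph{absorbs} a set $E$ if $e\in E\subseteq S_jg\cup\{e\}$.

The round treats $X_1,\dots,X_n$ in this order. The input is standard, so $E(X_i)$ is known when
$X_i$ is reached. The first applicable step is taken.
\begin{enumerate}
\item If an entry $((\tau,1),j;g)$ absorbs $E(X_i)$, set $c(X_i)=j$ and $w(X_i)=g$.
\item If $E(X_i)=S_jg$ for an existing colour $j$ and some $g\in H$, set $c(X_i)=j$ and $w(X_i)=g$.
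\item Otherwise create the colour $i$. With $\alpha_i$ from the distinguished rule, set
\[
c(X_i)=i,\qquad w(X_i)=a_i\,w(\alpha_i),\qquad S_i=E(X_i)\,w(X_i)^{-1}.
\]
\end{enumerate}
The entry of $S_i$ that comes from the distinguished rule is its \emph{distinguished entry}. Its
value is $a_i^{-1}$. In step~2 we therefore have $g=a_jx$, where $x$ is the value of the
corresponding entry of $E(X_i)$.

Every colour occurring in a tag of $S_j$ is smaller than $j$. If an entry of colour $j$ absorbs $E$,
all other coloured entries of $E$ thus have smaller colours. So \emph{at most one entry absorbs
$E$}, and step~1 need only try one entry of largest colour.

The colours and $w$ depend on $v$ only through its pattern. A round is \emph{regular} if
$S_jg=S_j$ implies $g=1$, for every colour $j$. It is \emph{exact} if $H=F$ and the designated
elements are the free generators.

\begin{proposition}\label{prop:sound}
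A regular round turns a sound valuation into a sound valuation.
\end{proposition}

\begin{proposition}\label{prop:exact}
Let an exact round turn $v$ into $w$ and create the set of colours $J$.
\begin{enumerate}
\item The round is regular. Each $w(\alpha)$ is positive and has length at most $n\cdot\nm(\alpha)$.
\item Suppose that $v$ also came from an exact round, with set of colours $I$. Then $|I|\le|J|$. If
$|I|=|J|$, then $v$ and $w$ have the same pattern, and the kernel of $w$ is a branching bisimulation.
\end{enumerate}
\end{proposition}

\subsection{Outline of the Algorithm}

The algorithm is shown in Fig.~\ref{fig:alg}. The modular rounds and their certification are defined
in Section~\ref{sec:matrices}. The deterministic version omits line~2.

\begin{figure}[t]
\centering
\fbox{\parbox{0.94\textwidth}{
\begin{enumerate}
\item Let $v$ be the trivial valuation.
\item Draw a modulus $q$ and run $n$ successive modular rounds, starting from $v$. If they are
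certified, replace $v$ by their result.
\item Run successive exact rounds, starting from $v$, until two consecutive exact rounds create the
same number of colours. Let $w$ be the last valuation.
\item Accept the input processes $\alpha,\beta$ if and only if $w(\alpha)=w(\beta)$.
\end{enumerate}}}
\caption{The algorithm.}\label{fig:alg}
\end{figure}

An exact round creates between $1$ and $n$ colours. By Proposition~\ref{prop:exact}, line~3 runs at
most $n+1$ rounds, whichever valuation it starts from.

\subsection{Operations on Long Strings}

Exact rounds handle words of exponential length. We use the deterministic dynamic strings of Kempa
and Kociumaka, which build on~\cite{MSU,ABR}, in the following weak form.

\begin{lemma}[{\cite[Section 8]{KK}}]\label{lem:strings}
A collection of words can be maintained deterministically under these operations, none of which
destroys its arguments: create a one-letter word, concatenate two words, split a word at a given
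position, read a letter, and find the length of the longest common prefix of two words. For $m$
operations on words of length at most $M$ over $\{1,\dots,m\}$, each operation takes time
$\log M\cdot(\log m+\log\log M)^{O(1)}$ on a RAM with words of $\Omega(\log(mM))$ bits.
\end{lemma}

\begin{lemma}\label{lem:exacttime}
Given the pattern of $v$, an exact round and the pattern of its result can be computed in time
$\tO(N\log V)$.
\end{lemma}
\begin{proof}
Store words reversed, so that longest common suffixes are available. Give equal words equal integer
names by means of a lexicographically ordered search tree. For positive $x,y$, deleting their
longest common suffix gives the reduced form of $xy^{-1}$. Such quotients can therefore be named too.

All values of $E(X_i)$ are positive by Proposition~\ref{prop:exact}. They are computed by
concatenation along the right-hand sides. The values of $S_j$ are stored by their names as
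quotients. For step~1 take the one candidate $e=((\tau,1),j;g)$. For every other entry $(t;x)$, look
up $(t;xg^{-1})$ in $S_j$, leaving blanks unchanged.

For step~2, strip $E(X_i)$ and look up its sorted list of entries in a dictionary. The dictionary
holds the stripped sets $E(X_j)$ for the existing colours $j$. This is correct by
Lemma~\ref{lem:strip}. A successful lookup also identifies the entry that corresponds to the
distinguished one, and so gives $w(X_i)=a_jx$. Finally, the new labels are quotients of positive words.

The round creates $O(N)$ words, each of length at most $nNV$, and uses $O(N\log N)$ string
operations. Apply Lemma~\ref{lem:strings}, noting that $\log\log V=O(\log N)$. \qed
\end{proof}

\subsection{Matrices in Place of Strings}\label{sec:matrices}

Put $m=N^2+1$, and define a homomorphism $\rho:F\to\SL(\mathbb{Z})$ by
\[
\rho(a_j)=A^jBA^{-j},\qquad
A=\begin{pmatrix}1&m\\0&1\end{pmatrix},\qquad
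B=\begin{pmatrix}1&0\\m&1\end{pmatrix}.
\]
It is classical that $A$ and $B$ freely generate a free group when $m\ge2$. The conjugates
$A^jBA^{-j}$ are then free as well, so $\rho$ is injective. For an integer $q\ge2$, let $\rho_q$ be
$\rho$ reduced modulo $q$. A \emph{modular round} uses the group $H=\SL(\mathbb{Z}/q)$ with
designated elements $\rho_q(a_j)$.

In this group the inverse is the adjugate. Labels and step~1 can thus be computed directly. Step~2
needs a dictionary key that is invariant under translation. Let $\Sigma(E)$ be the sum of the values
of the entries of $E$, taken as $2\times2$ matrices. Let $K(E)$ be obtained from $E$ by multiplying
every value on the right by $\adj\Sigma(E)$.

\begin{lemma}\label{lem:key}
Suppose that $\det\Sigma(E)$ and $\det\Sigma(E')$ are units modulo $q$. Then $E'$ is a translate of $E$
if and only if $K(E)=K(E')$. Moreover, $Eg=E$ implies $g=1$.
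\end{lemma}
\begin{proof}
Write $\Sigma=\Sigma(E)$ and $\Sigma'=\Sigma(E')$. If $E'=Eg$, then $\Sigma'=\Sigma g$ and
$xg\adj(\Sigma g)=x\adj\Sigma$ for every value $x$. So the keys agree.

Conversely, let the keys agree. Multiplication by $\adj\Sigma$ is injective, so the values of $K(E)$
sum to $\det\Sigma$ times the identity matrix. The same holds for $E'$, and hence
$\det\Sigma=\det\Sigma'$. Corresponding values therefore satisfy $x\Sigma^{-1}=x'\Sigma'^{-1}$. Thus
$E'=Eg$ with $g=\Sigma^{-1}\Sigma'\in H$.

Finally, $Eg=E$ gives $\Sigma g=\Sigma$, so $g=1$. \qed
\end{proof}

We implement step~2 by looking up $K(E(X_i))$ among the keys of the existing colours. On success we
set $w(X_i)=\rho_q(a_j)x$, where $x$ is the value of an entry whose image in the key is that of the
distinguished entry. No modular division is needed, so a modular round takes $\tO(N)$ time.

During line~2 we multiply together, modulo $q$, the determinants $\det\Sigma(E(X_i))$ of all keys
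computed. The rounds are \emph{certified} if the product is coprime to $q$. This costs one gcd
computation. By Lemma~\ref{lem:key}, certified rounds follow Section~\ref{sec:round} faithfully and
are regular. This holds whether or not $q$ is prime.

Let $w_0$ be the trivial valuation, and let $w_t$ be obtained from $w_{t-1}$ by an exact round. This
sequence is used only in the analysis.

\begin{lemma}\label{lem:primes}
For all but $VN^{O(1)}$ primes $q$, the $n$ modular rounds are certified and their result has the
pattern of $w_n$.
\end{lemma}
\begin{proof}
Let $D\subseteq F$ consist of the elements $w_t(\gamma)w_t(\delta)^{-1}$, where $t\le n$ and each of
$\gamma,\delta$ is $\epsilon$, a constant, or the right-hand side of a rule. There are $N^{O(1)}$
such elements, each of length at most $2nNV$. We list the following integers.
\begin{itemize}
\item For any two distinct $x,y\in D$, one nonzero entry of $\rho(x)-\rho(y)$.
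\item For each set $E(X_i)$ in the first $n$ exact rounds, the determinant of the sum of the
$\rho$-images of its values.
\end{itemize}
The determinants are nonzero too. Every matrix in the image of $\rho$ is the identity modulo $m$. A
sum of $k$ such matrices, $1\le k\le N$, thus has determinant congruent to $k^2\not\equiv0$ modulo $m$.

We have listed $N^{O(1)}$ nonzero integers of $O(nNV\log N)$ bits each. Together they have
$VN^{O(1)}$ prime divisors. Let $q$ be any other prime. Then $\rho_q$ is injective on $D$.

Every decision in the first $n$ exact rounds is determined by the equalities among elements of $D$.
This is immediate for labels, for equality of entries, and for step~1. In step~2, $E(X_i)$ is a
translate of $S_j$ exactly when
\[
E(X_i)\,x^{-1}=E(X_j)\,w(\alpha_j)^{-1}
\]
for some value $x$ of $E(X_i)$, and then $g=a_jx$. All values on both sides lie in $D$. These
descriptions are valid in any group.

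By induction on the rounds and on $i$, the modular rounds take the same decisions as the exact
ones, meet only nonzero determinants, and compute $\rho_q\circ w_t$. The labels under $w_n$ have their
group elements in $D$, so the final patterns agree. \qed
\end{proof}

\subsection{Analysis of Time Complexity}

Without line~2 the algorithm runs at most $n+1$ exact rounds, and line~4 takes $O(N)$ string
operations. Lemma~\ref{lem:exacttime} gives the bound of Theorem~\ref{thm:main}(b).

For (a), let $Q$ be a power of two of order $(NV)^d$, for a sufficiently large constant $d$. Since
there are $\Omega(Q/\log Q)$ primes up to $Q$, at most a fraction $1/(2n)$ of them are excluded by
Lemma~\ref{lem:primes}. Draw $O(\log Q\log N)$ random integers up to $Q$. Let $q$ be the first that
passes $O(\log N)$ Miller--Rabin tests~\cite{Ra}; if none does, skip line~2. With probability at least
$1-1/(2n)$ we obtain a prime, and conditioned on this it is uniformly distributed. The draw takes
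$\tO(\log^2V)$ time, which is $\tO(nN)$ by~\eqref{eq:logV}. The modular rounds also take $\tO(nN)$ time.

By Proposition~\ref{prop:exact}, there is $t\le n+1$ such that $w_{t-1}$ and $w_t$ have the same
pattern. A round depends only on the pattern it starts from, so $w_t=w_{t+1}=\cdots$, with the same
colours. In particular rounds $n+1$ and $n+2$ create the same number of colours.

With probability at least $1-1/n$, line~3 starts from the pattern of $w_n$. It then reproduces these
two rounds and stops. Otherwise it runs at most $n+1$ rounds. The expected number of exact rounds is
therefore at most $4$. Their expected cost is $\tO(N\log V)$, which is $\tO(nN)$
by~\eqref{eq:logV}. This gives the bound of Theorem~\ref{thm:main}(a).

\section{The Refinement Operation}\label{sec:ref}

Fix a round that turns $v$ into $w$. We first extend its description from constants to processes.
Put $d(\alpha)=(c(\alpha),w(\alpha))$. For $\alpha\ne\epsilon$ put
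\[
\Sig(\alpha)=S_{c(\alpha)}\,w(\alpha),\qquad
\lp(\alpha)=\bigl((\tau,1),\,c(\alpha);\ w(\alpha)\bigr).
\]
Both depend only on $d(\alpha)$.

\begin{lemma}\label{lem:local}
Let $\alpha\ne\epsilon$.
\begin{enumerate}
\item $E(\alpha)\subseteq\Sig(\alpha)\cup\{\lp(\alpha)\}$.
\item There is a possibly empty path of silent decreasing transitions from $\alpha$ to some
$\alpha^*$, along which $v$ and $d$ are constant, such that $E(\alpha^*)=\Sig(\alpha)$.
\item If an entry $((\tau,1),j;g)$ absorbs $E(\alpha)$, then $d(\alpha)=(j,g)$.
\item If the round is regular, then $d(\alpha)$ is determined by $E(\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\alpha=X_i\gamma$. Translation preserves absorption in both directions.
By~\eqref{eq:translate}, one of two cases holds.
\begin{itemize}
\item $X_i$ was treated by step~1. Then $\lp(\alpha)$ absorbs $E(\alpha)$.
\item $X_i$ was treated by step~2 or~3. Then no entry absorbs $E(\alpha)$, and $E(\alpha)=\Sig(\alpha)$.
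\end{itemize}
This gives item~1, and also item~3 because the absorbing entry is unique. In the first case the
transition with entry $\lp(\alpha)$ preserves $v$ and $d$ and lowers the depth. Item~2 follows by
induction on the depth.

For item~4 only the second case remains. There $d(\alpha)$ is a pair $(j,g)$ with $E(\alpha)=S_jg$.
Step~3 is taken only when step~2 fails, so sets $S_j$ of different colours are not translates of each
other. This determines $j$, and regularity determines $g$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:sound}]
Let $v$ be sound and the round regular. We show by induction on $r$ that bisimilar processes of
depth at most $r$ have the same $d$. A process bisimilar to $\epsilon$ equals $\epsilon$. This settles
$r=0$, and lets us consider only nonempty processes when $r>0$.

Call $\alpha\tr{\tau}\alpha'$ \emph{inert} if $\alpha\simeq\alpha'$. An inert transition is decreasing,
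and its label is $(\tau,1)$ because $v$ is sound. Call a process \emph{bottom} if it has no inert
transition. Every process reaches a bottom process by inert transitions.

\smallskip\noindent\emph{Claim.} Let $\alpha\simeq\beta$ have depth at most $r$, and let $\beta$ be
bottom. Then the entry of every non-inert transition $\alpha\tr{\ell}\alpha'$ belongs to $E(\beta)$.

\smallskip
Indeed, the transition is matched by $\beta\wt\beta''\tr{\ell}\beta'$ with $\beta''\simeq\alpha$ and
$\beta'\simeq\alpha'$. By Lemma~\ref{lem:stutter} all steps of $\beta\wt\beta''$ are inert, so
$\beta''=\beta$. The two transitions have the same label, since $v$ is sound. Both are decreasing or
neither is, since $\simeq$ preserves the norm. If they are decreasing, then $\alpha'$ and $\beta'$ have
depth less than $r$, and $d(\alpha')=d(\beta')$ by induction. So the entries are equal, which proves
the claim.

If $\alpha\simeq\beta$ are both bottom and have depth at most $r$, the claim gives
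$E(\alpha)=E(\beta)$. Then $d(\alpha)=d(\beta)$ by Lemma~\ref{lem:local}(4).

It remains to show $d(\alpha)=d(\beta)$ when $\alpha$ has depth at most $r$, is not bottom, and reaches
the bottom process $\beta$ by inert transitions. The process $\beta$ and all inert successors of
$\alpha$ are bisimilar and have depth less than $r$. By induction they have the same $d$. So every
inert transition of $\alpha$ has the entry $\lp(\beta)$, and there is at least one. By the claim and
Lemma~\ref{lem:local}(1), the other entries of $\alpha$ lie in $\Sig(\beta)\cup\{\lp(\beta)\}$. Hence
$\lp(\beta)$ absorbs $E(\alpha)$, and Lemma~\ref{lem:local}(3) gives $d(\alpha)=d(\beta)$. \qed
\end{proof}

The proof does not assume that different words have different images in $H$. This is why an unlucky
modulus can cost time but cannot cause a wrong answer.

\section{The Correctness of the Algorithm}\label{sec:correct}

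For a set $J$ of colours, let $F_J$ be the subgroup of $F$ generated by the $a_j$ with $j\in J$.

\begin{proof}[of Proposition~\ref{prop:exact}]
If $S_jg=S_j$, then right multiplication by $g$ permutes a finite nonempty subset of $F$. So $g$ has
finite order, and $g=1$. The round is thus regular.

Let $(\ell_j,g_j)$ be the label under $v$ of the distinguished rule of $X_j$. Define a homomorphism
$\pi$ on $F_J$ by $\pi(a_j)=g_j^{-1}$. Let $\alpha\ne\epsilon$ have colour $j$, and take $\alpha^*$ from
Lemma~\ref{lem:local}(2). The set $E(\alpha^*)=S_jw(\alpha)$ contains the translate of the distinguished
entry. So $\alpha^*$ has a decreasing transition to some $\alpha'$ with $w(\alpha')=a_j^{-1}w(\alpha)$
and $v(\alpha')v(\alpha)^{-1}=g_j$. That is,
\[
w(\alpha)=a_j\,w(\alpha'),\qquad v(\alpha)=\pi(a_j)\,v(\alpha').
\]
By induction on the depth, $w(\alpha)$ is a positive word that begins with $a_{c(\alpha)}$ and is no
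longer than the depth of $\alpha$. This proves item~1. The same induction gives $v=\pi\circ w$.

Since $a_j=w(X_j)w(\alpha_j)^{-1}$, the image of $w$ generates $F_J$. Under the hypothesis of item~2,
the image of $v$ likewise generates $F_I$. So $\pi$ maps $F_J$ onto $F_I$, and $|I|\le|J|$. Suppose that
$|I|=|J|$. A surjective endomorphism of a finitely generated free group is
injective~\cite[Proposition~I.3.5]{LS}, so $\pi$ is an isomorphism. Hence $v$ and $w$ have the same
pattern and the same kernel $\equiv$.

We check that $\equiv$ is a branching bisimulation. Let $\alpha\equiv\beta$ and
$\alpha\tr{\ell}\alpha'$. The word $w(\alpha)=w(\beta)$ is nonempty, and its first letter gives the
colour. Thus $\beta\neq\epsilon$ and $\Sig(\alpha)=\Sig(\beta)$. By Lemma~\ref{lem:local}(1) there are
two cases for the entry of the transition.
\begin{itemize}
\item It is $\lp(\alpha)$. Then $\ell=\tau$ and $\alpha'\equiv\alpha\equiv\beta$.
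\item It lies in $\Sig(\beta)=E(\beta^*)$, where $\beta\wt\beta^*\equiv\beta$. Then some transition
$\beta^*\tr{\ell}\beta'$ has the same label:
$v(\beta')v(\beta^*)^{-1}=v(\alpha')v(\alpha)^{-1}$. As $v(\beta^*)=v(\alpha)$, we get
$\beta'\equiv\alpha'$. \qed
\end{itemize}
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The trivial valuation is sound. Certified modular rounds and exact rounds are regular. By
Proposition~\ref{prop:sound}, the kernel of the final valuation $w$ contains $\simeq$, for every
outcome of the random choices. By Proposition~\ref{prop:exact} and the stopping condition, this kernel
is a branching bisimulation. So it equals $\simeq$, and line~4 answers correctly. The time bounds were
proved in Section~\ref{sec:alg}. A normed system without silent rules is totally normed, and on it
$\simeq$ is strong bisimilarity. \qed
\end{proof}

\section{Weak Bisimilarity on Totally Normed BPA}\label{sec:weak}

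We reduce from acceptance by alternating linear bounded automata, which is
EXPTIME-complete~\cite{CKS}. Let $\mathcal M$ be such an automaton together with an input. We may
assume that all its computations halt and stay within the input cells.

The tape is stored in the silent behaviour of a suffix. Huang and Yin~\cite{HY} store bits in a
suffix by means of constants that vanish silently. Such constants do not exist in a totally normed
system. We use instead the silent steps that weak bisimilarity allows \emph{after} a matching action.

\subsection{Storing the Tape}

The \emph{flags} are the pairs $(i,s)$ of a cell and a tape symbol, and one extra flag $\bot$. The
\emph{update} $Z_{i,s}$ \emph{sets} the flag $(i,s)$ and \emph{keeps} the flags of all cells other than
$i$. The update $Z_0$ sets the flags that describe the input and keeps none. A \emph{history} is a
word of updates that ends in $Z_0$. A flag is \emph{true} in a history $Z\gamma$ if $Z$ sets it, or
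if $Z$ keeps it and it is true in $\gamma$. Each history thus describes a tape, and $\bot$ is never true.

Updates are constants, flags are visible actions, and $t$ is a further visible action. For all flags
$f$ and updates $Z$ we have the rules
\[
B_f\tr{f}\epsilon,\qquad Z\tr{t}\epsilon,\qquad
Z\tr{\tau}B_fZ\ \text{ if $Z$ sets $f$},\qquad
Z\tr{\tau}B_fZ^f\ \text{ if $Z$ keeps $f$}.
\]
The constant $Z^f$ has every rule of $Z$, with the same action and right-hand side, and also the rule
$Z^f\tr{t}B_f$. Say that $\gamma$ \emph{offers} $f$ if $\gamma\wt\gamma'\approx B_f\gamma$ for some $\gamma'$.

\begin{lemma}\label{lem:test}
Suppose that the rules of a constant $T'$ are $T'\tr{t}\epsilon$ and possibly some silent rules, each
leading to a word that begins with some $B_g$. Let $T$ have the same rules and also $T\tr{t}B_f$. Then
$T\gamma\approx T'\gamma$ if and only if $\gamma$ offers $f$.
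\end{lemma}
\begin{proof}
Every transition of either process can be copied by the other, except $T\gamma\tr{t}B_f\gamma$. No $B_g$
can perform $\tau$ or $t$. So the only possible answers to this transition are
$T'\gamma\tr{t}\gamma\wt\gamma'$. \qed
\end{proof}

\begin{lemma}\label{lem:flags}
A history offers $f$ if and only if $f$ is true in it.
\end{lemma}
\begin{proof}
We use induction on the length of the history $Z\gamma$. It silently reaches exactly itself, the
processes $B_gZ\gamma$ with $g$ set by $Z$, and the processes $B_gZ^g\gamma$ with $g$ kept by $Z$. The
process $B_fZ\gamma$ has a larger norm than $Z\gamma$, and its only action is $f$. Hence $Z\gamma$ offers
$f$ if and only if $Z$ sets $f$, or $Z$ keeps $f$ and $B_fZ^f\gamma\approx B_fZ\gamma$.

The last equivalence holds exactly when $Z^f\gamma\approx Z\gamma$. The ``if'' direction is immediate.
For the other, the transition to $Z^f\gamma$ must be answered by $B_fZ\gamma\tr{f}Z\gamma\wt\delta$ with
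$\delta\approx Z^f\gamma$. Silent steps from $Z\gamma$ raise the norm, so $\delta=Z\gamma$.

By Lemma~\ref{lem:test}, $Z^f\gamma\approx Z\gamma$ if and only if $\gamma$ offers $f$. If $Z$ keeps a
flag then $Z\ne Z_0$, so $\gamma$ is a history and the induction hypothesis applies. \qed
\end{proof}

\subsection{Simulating the Automaton}

We build a finite graph. Each node is a \emph{test} of a flag, an \emph{and-node} or an
\emph{or-node}. A node of the last two kinds has children $(u_1,\zeta_1),\dots,(u_k,\zeta_k)$, where
$u_l$ is a node and $\zeta_l$ is an update or $\epsilon$. Each node $u$ has two constants $U_u$ and $U'_u$.
We say that $u$ \emph{holds at} $\gamma$ if $U_u\gamma\approx U'_u\gamma$. In the following rules,
$o,1,\dots,k$ are new visible actions.
\begin{itemize}
\item A test of $f$ has the rules $U'_u\tr{t}\epsilon$, $U_u\tr{t}\epsilon$ and $U_u\tr{t}B_f$.
\item An and-node has the rules $U_u\tr{l}U_{u_l}\zeta_l$ and $U'_u\tr{l}U'_{u_l}\zeta_l$ for $1\le l\le k$.
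\item An or-node uses the defender's forcing gadget of Jan\v{c}ar and Srba~\cite{JS}. It has its own
constants $O_0,\dots,O_k$, and the rules
\[
\begin{array}{ll}
U_u\tr{o}O_j\quad(0\le j\le k),\qquad & U'_u\tr{o}O_j\quad(1\le j\le k),\\[3pt]
O_j\tr{l}U_{u_l}\zeta_l\quad(1\le l\le k,\ l\ne j),\qquad & O_j\tr{j}U'_{u_j}\zeta_j\quad(1\le j\le k).
\end{array}
\]
\end{itemize}
Every constant of an and-node or or-node also has a rule $\tr{e}\epsilon$, for a new visible action
$e$. All constants now have norm $1$, and the system is totally normed.

By Lemmas~\ref{lem:test} and~\ref{lem:flags}, a test of $f$ holds at a history if and only if $f$ is
true there. At the other nodes the $e$-transitions match each other. Their remaining transitions lead
to processes that begin with a constant of some node, and no such constant has a silent rule. So these
transitions must be answered in one step. It follows that an and-node holds at $\gamma$ if and only if
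every $u_l$ holds at $\zeta_l\gamma$.

At an or-node, only the transition $U_u\gamma\tr{o}O_0\gamma$ cannot be copied. So the node holds at
$\gamma$ if and only if $O_0\gamma\approx O_j\gamma$ for some $j\ge1$. These two processes differ only in
their $j$-transitions. Hence the node holds at $\gamma$ if and only if some $u_j$ holds at $\zeta_j\gamma$.

\begin{proof}[of Theorem~\ref{thm:weak}]
Take a node $[z,i]$ for every state $z$ of $\mathcal M$ and every cell $i$. If $z$ is accepting, it is an
and-node without children. If $z$ is rejecting, it is a test of $\bot$. Otherwise it is an or-node with a
child $([z,i,s],\epsilon)$ for every tape symbol $s$.

The node $[z,i,s]$ is an and-node with two children, both carrying $\epsilon$. One is a test of the flag
$(i,s)$. The other is an or-node if $z$ is existential, and an and-node if $z$ is universal. It has a
child $([z',i'],Z_{i,s'})$ for every move of $\mathcal M$ that, in state $z$ reading $s$ in cell $i$,
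writes $s'$ and goes to state $z'$ and cell $i'$.

The test forces $s$ to be the symbol actually in cell $i$. By induction on the height of the computation
tree, $[z,i]$ holds at a history $\gamma$ if and only if $\mathcal M$ accepts from state $z$ and cell $i$
with the tape described by $\gamma$. So $\mathcal M$ accepts its input if and only if
$U_uZ_0\approx U'_uZ_0$, where $u$ is the node of the initial state and cell. The construction takes
polynomial time. \qed
\end{proof}

\section{Remark}\label{sec:remark}

\subsection{On the Running Time}

A straight-line program becomes a totally normed system of linear size if each production $X\to YZ$ is
written as $X\tr{\tau}YZ$, and each production $X\to a$ as $X\tr{a}\epsilon$. Two constants are then
branching bisimilar exactly when they generate the same word. The best bound we know for testing this
without error is $O(N\log V)$~\cite{Je,GKKLS}, which is quadratic when $V=2^{\Theta(N)}$. A zero-error
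algorithm for our problem with running time $O(N^{2-\varepsilon})$ would improve that bound. This is a
comparison with known algorithms and not a lower bound.

The natural target is a deterministic $\tO(N\log V)$ algorithm, which would match the special case for
every $V$. We do not reach it. Our deterministic bound is larger by a factor $n$, and is
near-quadratic only when $\log V$ is polylogarithmic in $N$. Our quadratic bound for arbitrary norms
uses both randomness and unit-cost arithmetic. Charging for bit operations multiplies the bounds of
Theorem~\ref{thm:main} by $\tO(\log V)$, so that (a) becomes $\tO(N^3)$.

\subsection{On Other Bisimilarities}

Theorem~\ref{thm:weak} gives no matching upper bound for weak bisimilarity. Its proof relies on silent
steps after the matching action. It therefore says nothing about delay bisimilarity, which the
conjecture in~\cite{He} also covers.

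\end{document}
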